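\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\SLC}{\mathrm{SLC}}
\newcommand{\ASLC}{\mathrm{ASLC}}
\newcommand{\SQD}{\mathrm{SQD}}
\newcommand{\SQSD}{\mathrm{SQSD}}
\newcommand{\SQDIM}{\textnormal{SQ-DIM}}
\newcommand{\SQSDIM}{\textnormal{SQ-SDIM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Characterization of Statistical Query Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman showed that the number of statistical queries needed to learn a class over a fixed distribution is governed by its strong statistical query dimension, in both the PAC and the agnostic models. We give a shorter proof with slightly better constants. Our learner takes the function of least norm that agrees with all answers so far, asks the queries that the dimension provides for that function, and stops when the new answers barely move it. The analysis is one telescoping sum. For agnostic learning to within $\eps$ of the optimum, one round of queries and an arbitrary consistent function suffice, which removes agnostic boosting from the proof. The only outside result behind the query bounds is that a closed convex set in a Hilbert space has a point of least norm. We also prove the polynomial-time form of the theorem, for which we retain a trimmed version of Feldman's update rule.
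\end{abstract}

\section{Introduction}

In the statistical query (SQ) model of Kearns \cite{Kearns}, a learner sees no examples. It names a bounded function of a labeled example and is told its expectation up to a tolerance $\tau$. We ask how many such queries are needed to learn a class $C$ over a known distribution $D$.

For weak learning the question was answered by Blum et al.\ \cite{BFJKMR}, and in another form by Bshouty and Feldman \cite{BF}. Learning to small error was characterized by Simon \cite{Simon}, Sz\"or\'enyi \cite{Szorenyi} and Feldman \cite{Feldman}. Feldman's criterion is that every guess $\psi:X\to[-1,1]$ has a small set of tests that separates $\psi$ from each target that $\sign(\psi)$ predicts badly. The number of tests required is the dimension $\SQSD$. His theorem changes the accuracy only by the tolerance, so it applies to agnostic learning too.

\subsection{Our Results}

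We give a new proof of this theorem. For every set $F$ of targets, Boolean or real-valued, and all $\eps,\tau>0$, we show that
\begin{equation}\label{eq:main}
\SQSD(F,\eps+\tau,\tau)-1\ \le\ \SLC(F,\eps,\tau)\ \le\ \frac{\SQSD(F,\eps,4\tau)}{4\tau^2},
\end{equation}
where $\SLC(F,\eps,\tau)$ is the number of queries of tolerance $\tau$ needed to reach error $\eps$. This contains the main result of \cite{Feldman} (Theorems 3.2, 3.4 and 4.1 there), which has $-2$ on the left and $3\tau^2$ on the right.

We also prove the other forms of the characterization: the polynomial-time form (Th.~\ref{th:efficient}), the form based on nearly orthogonal functions (Th.~\ref{th:orth}), and the description of agnostic learnability by weak dimensions (Cor.~\ref{cor:agn}). The last comes out stronger than the original, since our learner is non-adaptive and outputs a member of $C$.

\subsection{Overview of the Proof}

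Most of the work in \cite{Feldman} is in the upper bound, which is proved by projected gradient descent. That learner finds a test whose answer exceeds a threshold, takes a step whose length and sign are read from the noisy answer, and truncates to $[-1,1]$. The analysis checks that the sign is right, that the gain outweighs both the noise and the second-order term, and that truncation does no harm.

Our proof of \eqref{eq:main} has none of these steps. The functions that agree with the answers so far form a shrinking convex set, and we follow its point of least norm. By the Pythagorean inequality, the squared lengths of this point's moves add up to at most $1$, so some move is short. After a short move the old point nearly agrees with the answers to its own tests. By the definition of the dimension, its sign is then a good hypothesis.

For the lower bound we use the same simulation as \cite{Feldman}, but one extra test replaces two tests and the chain of inequalities linking them.

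For agnostic learning, \cite{Feldman} builds a weak learner and then applies an SQ version of the agnostic boosting theorem \cite{FeldmanBoost,KK}. We observe instead that half the difference of two possible targets is again a possible target. Consequently the queries of the weak learner already determine, approximately, the error of every concept.

\subsection{Relation to Earlier Work}

The dimensions and the characterization are Feldman's \cite{Feldman}. The closest alternative proof is that of Sz\"or\'enyi \cite{Szorenyi}, who also analyzes learners that are consistent with past answers. He uses a different dimension, and his lower bound loses a factor of two in accuracy, which is too much for agnostic learning (see \cite[Sec.~1.1]{Feldman}). Feldman's later characterization of general statistical problems \cite{FeldmanGeneral} uses multiplicative weights and relative entropy. The regularity lemma of Trevisan, Tulsiani and Vadhan \cite{TTV} has a boosting proof close to the one in \cite{Feldman}.

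Our tools are known, and the contribution is their use for this theorem. Optimizing a convex function subject to all past constraints is the idea of totally corrective boosting \cite{KW,WLR}, where the function is relative entropy. Stopping when a bounded squared norm ceases to grow is the energy increment argument of regularity lemmas \cite{FK}. Taking half the difference of two consistent inputs is the classical reason that adaptivity does not help for linear problems on symmetric convex sets \cite{Bakhvalov}. Earlier reductions that use an agnostic learner to estimate the correlations of all concepts are iterative \cite{GHRU}; see also the discussion in \cite{CGKRST}. Lemma~\ref{lem:orth} consists of the standard arguments for the weak dimension \cite{BFJKMR,Yang,Szorenyi}. The update rule in the proof of Theorem~\ref{th:efficient} is Feldman's, with a fixed step length, and we claim no new idea for it.

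\section{Preliminaries}

The distribution $D$ over $X$ is fixed and is left out of the notation. Write $\la\phi,\psi\ra=\E_D[\phi\psi]$ and $\|\phi\|^2=\la\phi,\phi\ra$. Let $\F$ be the set of measurable functions $X\to[-1,1]$, identified when equal almost everywhere. It is a closed convex subset of the unit ball of $L^2(D)$. Put $\sign(0)=1$.

Every nonempty closed convex set $K\subseteq L^2(D)$ has an element $\psi$ of least norm, which we call its \emph{shortest} element. This is the Hilbert projection theorem, and for finite $X$ it is just compactness. The shortest element satisfies the Pythagorean inequality
\begin{equation}\label{eq:pyth}
\|\phi-\psi\|^2\le\|\phi\|^2-\|\psi\|^2\qquad\text{for all }\phi\in K.
\end{equation}
Indeed, $\|\psi+s(\phi-\psi)\|^2$ is minimized over $s\in[0,1]$ at $s=0$. Hence $\la\psi,\phi-\psi\ra\ge0$, which rearranges to \eqref{eq:pyth}.

\subsection{PAC and Agnostic Learning}

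A \emph{target} $f\in\F$ describes examples $(x,\ell)$ with $x\sim D$, $\ell\in\{-1,1\}$ and $\E[\ell\mid x]=f(x)$. A \emph{hypothesis} $h\in\F$ predicts a random label with mean $h(x)$. It errs with probability\footnote{In the agnostic setting \cite{Feldman} writes the error as $\E|f-h|/2$. The two expressions agree when $f$ or $h$ is Boolean. When neither is, the misclassification probability is the quantity that the lower-bound proofs in \cite{Feldman} use. All the learners we construct output Boolean hypotheses.}
\[
\err_f(h)=(1-\la f,h\ra)/2 .
\]
To learn $F\subseteq\F$ to error $\eps$ is to output $h$ with $\err_f(h)\le\eps$ whenever $f\in F$.

A \emph{concept class} $C$ is a set of Boolean, that is $\{-1,1\}$-valued, functions. PAC learning is the case $F=C$. For $0<\alpha\le\beta\le1/2$, $(\alpha,\beta)$-agnostic learning is the case $F=C_{1-2\alpha}$ and $\eps=\beta$, where
\[
C_\Gamma=\{f\in\F:\ \la f,c\ra\ge\Gamma\text{ for some }c\in C\}.
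\]
This set is called $B_1^D(C,1-\Gamma)$ in \cite{Feldman}. Agnostic learning with \emph{excess error} $\eps$ asks for $\err_f(h)\le\inf_{c\in C}\err_f(c)+\eps$ for every $f\in\F$.

\subsection{The Statistical Query Learning Model}

A statistical query is a function $X\times\{-1,1\}\to[-1,1]$, and a valid answer is any number within $\tau$ of its expectation. Splitting the query into its odd and even parts in $\ell$ writes it as $g(x)\ell+g'(x)$ with $g,g'\in\F$ \cite{BF}. Its expectation is $\la f,g\ra+\E_D[g']$, and the second term is known. So we identify the query with $g$, and the answer with a number $v(g)$ such that $|\la f,g\ra-v(g)|\le\tau$. A function $\phi\in\F$ is \emph{consistent} with this answer if $|\la\phi,g\ra-v(g)|\le\tau$.

$\SLC(F,\eps,\tau)$ is the least number of queries of tolerance $\tau$ with which $F$ can be learned to error $\eps$, whatever valid answers are given. $\ASLC(C,\eps,\tau)$ is the same quantity for agnostic learning with excess error $\eps$. As in \cite{Feldman}, these refer to deterministic learners. If a learner is fed invalid answers and exceeds its budget or gives no hypothesis, we stop it and take its output to be $h=0$.

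\subsection{Weak SQ Dimension}

Let $U$ be a set of real-valued functions. A set $G\subseteq\F$ \emph{$\gamma$-approximates} $U$ if every $u\in U$ has $|\la u,g\ra|\ge\gamma$ for some $g\in G$. The least size of such a set is $\SQD(U,\gamma)$. We let $\SQDIM(U)$ be the supremum of all $m$ for which $U$ contains $m$ functions whose pairwise inner products are at most $1/m$ in absolute value.

\section{Strong SQ Dimension}

We first prove \eqref{eq:main}, and then turn to running time and to orthogonality.

\subsection{Approximation-Based Characterization}

\begin{definition}[\cite{Feldman}]
For $F\subseteq\F$ and $\psi\in\F$, let
$F_{\psi,\eps}=\{f-\psi:\ f\in F,\ \err_f(\sign(\psi))>\eps\}$. Define
\[
\SQSD(F,\eps,\gamma)=\sup_{\psi\in\F}\SQD(F_{\psi,\eps},\gamma),\qquad
\SQSDIM(F,\eps)=\sup_{\psi\in\F}\SQDIM(F_{\psi,\eps}).
\]
\end{definition}

\begin{theorem}\label{th:lower}
For all $F\subseteq\F$ and $\eps,\tau>0$,
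\[
\SLC(F,\eps,\tau)\ge\SQSD(F,\eps+\tau,\tau)-1 .
\]
\end{theorem}

\begin{proof}
Fix $\psi\in\F$. Run an optimal learner, answering each query $g$ with $\la\psi,g\ra$, and let $h$ be its output. We claim that its queries together with $g^*=(h-\sign(\psi))/2\in\F$ form a $\tau$-approximating set for $F_{\psi,\eps+\tau}$.

Let $f\in F$ have $\err_f(\sign(\psi))>\eps+\tau$, and suppose that $|\la f-\psi,g\ra|<\tau$ for every query $g$. Then the answers were valid for $f$, so $\err_f(h)\le\eps$. Since $\psi g^*\le0$ pointwise,
\[
\la f-\psi,g^*\ra\ \ge\ \la f,g^*\ra\ =\ \err_f(\sign(\psi))-\err_f(h)\ >\ \tau .\qedhere
\]
\end{proof}

The upper bound in \eqref{eq:main} is the case $\delta=2\tau$ of the next theorem.

\begin{theorem}\label{th:upper}
For all $F\subseteq\F$ and $\eps,\tau,\delta>0$,
\[
\SLC(F,\eps,\tau)\le\SQSD(F,\eps,2\tau+\delta)/\delta^2 .
\]
\end{theorem}

\begin{proof}
For each $\psi\in\F$ let $G_\psi$ be a smallest $(2\tau+\delta)$-approximating set for $F_{\psi,\eps}$, and let $T=\lfloor1/\delta^2\rfloor$. Let $\psi_t$ be the shortest function in $\F$ consistent with all answers from the first $t$ rounds. It exists because the consistent functions form a closed convex set containing the target $f$.

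For $t=0,\dots,T-1$, the learner queries all of $G_{\psi_t}$, which determines $\psi_{t+1}$. It outputs $\sign(\psi_t)$ for the first $t<T$ with $\|\psi_{t+1}-\psi_t\|<\delta$, or for $t=T$ if there is none. This takes at most $T\cdot\SQSD(F,\eps,2\tau+\delta)$ queries.

For the analysis put $\psi_{T+1}=f$. Each $\psi_{i+1}$ lies in the set of which $\psi_i$ is the shortest element, so \eqref{eq:pyth} telescopes to
\[
\sum_{i=0}^{T}\|\psi_{i+1}-\psi_i\|^2\ \le\ \|f\|^2\ \le\ 1\ <\ (T+1)\delta^2 .
\]
Some term is therefore below $\delta^2$, and the chosen $t$ has $\|\psi_{t+1}-\psi_t\|<\delta$ even if $t=T$. For $g\in G_{\psi_t}$, the functions $f$ and $\psi_{t+1}$ are either equal or consistent with the same answer to $g$. Hence
\[
|\la f-\psi_t,g\ra|\ \le\ |\la f-\psi_{t+1},g\ra|+\|\psi_{t+1}-\psi_t\|\ <\ 2\tau+\delta .
\]
By the choice of $G_{\psi_t}$, this means that $\err_f(\sign(\psi_t))\le\eps$.
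\end{proof}

This completes the proof of \eqref{eq:main}.

\begin{remark}
The learner may equally take its shortest consistent function from the closed convex hull of $F$. So \eqref{eq:main} remains true when the supremum defining $\SQSD$ is restricted to $\psi$ in that hull.
\end{remark}

We now consider running time. Here ``polynomial'' means polynomial in $1/\eps$ and the size $n$ of the problem. As in \cite{Feldman}, algorithms have \emph{access to $D$}, through a sampler or a sample given as advice. We use this only to estimate expectations of circuits to inverse-polynomial accuracy, and we suppress the exponentially small probability that an estimate fails.

\begin{theorem}[{\cite[Th.~3.6]{Feldman}}]\label{th:efficient}
A concept class $C$ is SQ learnable in polynomial time with inverse-polynomial tolerance if and only if the following holds for some inverse-polynomial $\gamma$. Given $\eps$ and a circuit for $\psi\in\F$, one can compute, in time polynomial in $n$, $1/\eps$ and the size of that circuit, a $\gamma$-approximating set $G_\psi$ for $C_{\psi,\eps}$ consisting of polynomially many circuits of polynomial size.
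\end{theorem}

\begin{proof}
Take a learner for error $\eps/8$. We may assume that its tolerance $\tau$ is at most $\eps$. Run it, answering each query to within $\tau/2$ of its value under the target $\psi$. Let $G_\psi$ consist of the queries and the output $h$, whose number and sizes are bounded by the learner's time bound.

Suppose $f\in C$ has $\err_f(\sign(\psi))>\eps$ and $|\la f-\psi,g\ra|<\tau/2$ for all queries $g$. Then the answers were valid for $f$, so $\E|f-h|=2\,\err_f(h)\le\eps/4$. The function $(f-\psi)f$ is nonnegative, and is at least $1$ wherever $\sign(\psi)\ne f$. Thus
\[
\la f-\psi,h\ra\ge\la f-\psi,f\ra-2\E|f-h|>\eps/2,
\]
and $\gamma=\tau/2$ works.

For the converse the guesses must be small circuits, so we use Feldman's explicit update. Round $\gamma$ down to a power of $2$ and start from $\psi=0$. For each $g\in G_\psi$, estimate $\la f-\psi,g\ra$ to within $\gamma/4$, using the query $(\ell-\psi(x))g(x)/2$ with tolerance $\gamma/8$. If all estimates are below $3\gamma/4$ in absolute value, then $\sign(\psi)$ has error at most $\eps$, and we output it. Otherwise we have found $g\in\pm G_\psi$ with $\la f-\psi,g\ra\ge\gamma/2$. Replace $\psi$ by the truncation $\psi'$ of $\psi+\gamma g/2$ to $[-1,1]$. Truncation moves no value away from $f(x)$, so
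\[
\|f-\psi'\|^2\le\|f-\psi-\gamma g/2\|^2\le\|f-\psi\|^2-\gamma^2/4 .
\]
Hence there are at most $4/\gamma^2$ updates, and each adds polynomially many gates to $\psi$.
\end{proof}

\begin{remark}
Accuracy and efficiency can be preserved together, for any $F\subseteq\F$. Run the learner for error $\eps$ and use the function $g^*$ from Theorem~\ref{th:lower} in place of $h$. This gives a $(\tau/2)$-approximating set for $F_{\psi,\eps+\tau/2}$. The circuit for $g^*$ can reuse the value $\psi(x)$, so each update still adds only polynomially many gates.
\end{remark}

\subsection{Orthogonality-Based Characterization}

The two weak dimensions are related as follows.

\begin{lemma}\label{lem:orth}
Let $U$ be a set of functions $X\to[-2,2]$.
\begin{enumerate}
\item For every $\gamma>0$, $\SQDIM(U)\le5\,\SQD(U,\gamma)/\gamma^2$.
\item If $\SQDIM(U)\le N$ for an integer $N$, and $\|u\|^2\ge\rho>0$ for all $u\in U$, then $\SQD(U,\gamma)\le N$ for $\gamma=\frac12\min\{\rho,1/(N+1)\}$.
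\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $m$ functions in $U$ with pairwise inner products at most $1/m$ in absolute value. Suppose that $k$ of them have $|\la u,g\ra|\ge\gamma$ for the same $g\in\F$. Let $w$ be the sum of these $k$ functions, each multiplied by the sign of $\la u,g\ra$. Then
\[
(k\gamma)^2\le\la w,g\ra^2\le\|w\|^2\le4k+k^2/m\le5k .
\]
So each member of an approximating set accounts for at most $5/\gamma^2$ of the $m$ functions.

(2) A subset of $U$ with pairwise inner products at most $1/(N+1)$ in absolute value has at most $N$ elements. Let $V$ be a maximal such subset. Every $u\in U\setminus V$ has $|\la u,v\ra|>1/(N+1)$ for some $v\in V$, and every $v\in V$ has $\la v,v\ra\ge\rho$. So $\{v/2:v\in V\}$ is a $\gamma$-approximating set.
\end{proof}

The corresponding conversions in \cite[Th.~3.10 and 4.2]{Feldman} have different constants and omit $\rho$. Some such term is needed, since a set consisting of one very short function has $\SQDIM$ equal to $1$. If the definition of $\SQDIM$ is read as allowing repeated functions, our proof works with $V$ a multiset and $\rho$ dropped.

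We obtain \cite[Th.~3.11]{Feldman} with explicit polynomials.

\begin{theorem}\label{th:orth}
Let $C$ be a concept class and $\eps>0$. If $\SLC(C,\eps,\tau)\le q$, then $\SQSDIM(C,\eps+\tau)\le5(q+1)/\tau^2$. If $\SQSDIM(C,\eps)\le N$ for an integer $N$, then $\SLC(C,\eps,\tau)\le N/(4\tau^2)$ for $\tau=\frac18\min\{\eps,1/(N+1)\}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:orth} to the sets $C_{\psi,\eps+\tau}$ and $C_{\psi,\eps}$, and use \eqref{eq:main}. We may take $\rho=\eps$ because $|f-\psi|\ge1$ wherever $\sign(\psi)\ne f$.
\end{proof}

\section{SQ Dimension for Agnostic Learning}

Since \eqref{eq:main} was proved for arbitrary sets of targets, the following is a special case.

\begin{theorem}
The least number $q$ of queries of tolerance $\tau$ with which $C$ can be $(\alpha,\beta)$-agnostically learned satisfies
\[
\SQSD(C_{1-2\alpha},\beta+\tau,\tau)-1\ \le\ q\ \le\ \SQSD(C_{1-2\alpha},\beta,4\tau)/(4\tau^2).
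\]
\end{theorem}

For $\alpha<\beta$, Theorem~\ref{th:orth} carries over as well, with $\rho=(\beta-\alpha)^2$ replacing $\eps$ in the formula for $\tau$. Indeed, if $\err_f(c)\le\alpha$ and $\err_f(\sign(\psi))>\beta$, the computation in Theorem~\ref{th:lower} with $h=c$ gives $\|f-\psi\|\ge\la f-\psi,g^*\ra>\beta-\alpha$.

Next we treat learning with small excess error, where \cite{Feldman} relies on boosting.

\begin{theorem}\label{th:agn}
For every nonempty concept class $C$ and all $\eps,\tau>0$,
\[
\SQD(C_{2\eps+\tau},\tau)-1\ \le\ \ASLC(C,\eps,\tau)\ \le\ \SQD(C_{\eps/3},2\tau).
\]
The upper bound is achieved by a non-adaptive learner that outputs a member of $C$.
\end{theorem}

\begin{proof}
Answer every query $g$ of an optimal learner with $v(g)=0$, and let $h$ be its output. If $f\in C_{2\eps+\tau}$ has $|\la f,g\ra|<\tau$ for all queries, then the answers were valid for $f$, and so $\la f,h\ra\ge\sup_{c\in C}\la f,c\ra-2\eps\ge\tau$. Thus the queries and $h$ form a $\tau$-approximating set for $C_{2\eps+\tau}$.

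Conversely, query a smallest $2\tau$-approximating set $G$ for $C_{\eps/3}$, and let $\psi\in\F$ be any function consistent with the answers. Then $u=(f-\psi)/2$ lies in $\F$ and has $|\la u,g\ra|\le\tau$ for all $g\in G$. So neither $u$ nor $-u$ belongs to $C_{\eps/3}$, which says that
\[
|\err_\psi(c)-\err_f(c)|=|\la u,c\ra|<\eps/3\qquad\text{for all }c\in C.
\]
Any $c\in C$ that minimizes $\err_\psi$ to within $\eps/3$ therefore has excess error at most $\eps$.
\end{proof}

\begin{corollary}[{\cite[Th.~4.4 and 4.5]{Feldman}}]\label{cor:agn}
The following are equivalent, where each item asserts the existence of a polynomial $p$.
\begin{enumerate}
\item $\ASLC(C,\eps,1/p(n,1/\eps))\le p(n,1/\eps)$ for all $\eps\in(0,1)$.
\item $\SQD(C_\Gamma,1/p(n,1/\Gamma))\le p(n,1/\Gamma)$ for all $\Gamma\in(0,1)$.
\item $\SQDIM(C_\Gamma)\le p(n,1/\Gamma)$ for all $\Gamma\in(0,1)$.
\end{enumerate}
\end{corollary}

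\begin{proof}
To pass from (1) to (2), apply Theorem~\ref{th:agn} with $\eps=\Gamma/4$ and the tolerance lowered to at most $\Gamma/2$, so that $C_\Gamma\subseteq C_{2\eps+\tau}$. To pass back, apply it with $\Gamma=\eps/3$. Items (2) and (3) are equivalent by Lemma~\ref{lem:orth} with $\rho=\Gamma^2$.
\end{proof}

\section{Discussion and Further Work}

The rounds in Theorem~\ref{th:upper} cannot be collapsed into one, as they are in Theorem~\ref{th:agn}. Kasiviswanathan et al.\ \cite{KLNRS} give a class that is efficiently SQ learnable over the uniform distribution, but only with adaptive queries.

Our simplification of the upper bound concerns the number of queries. For running time we kept the gradient step, because it is the quickest way we know to obtain small circuits. It is also the step on which the applications to evolvability in \cite{Feldman} rest, and we have not revisited those. An equally short argument that the shortest consistent function can be computed well enough would let one learner serve for both purposes.

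\end{document}
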